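\documentclass{article}
\usepackage{amsmath, amssymb}

\title{Birational geometry of quasilinear quadrics by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\P{\text{\bf P}}
\def\arrow{\rightarrow}
\def\qed{\ QED \vspace{.1in}}
\def\dimes{\dim_{\text{es}}}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Two basic questions about quadrics over a field are when a quadric is ruled, and when two quadrics are birational. Totaro answered both for anisotropic quasilinear quadrics, meaning the quadrics $\sum a_ix_i^2=0$ in characteristic 2 with no rational point \cite[Corollary 3.2, Theorems 6.4 and 6.5]{Totaro}. Such a quadric $X$ is ruled exactly when its first Witt index $r$ is at least 2, and it is birational to $Y\times\P^{r-1}$ for every subquadric $Y$ of codimension $r-1$. Moreover, two such quadrics of equal dimension are birational as soon as each has a rational map to the other. This settles the quadratic Zariski problem \cite{Ohm} in the quasilinear case.

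This paper gives a short proof of these results at full strength (Theorems \ref{ruled} and \ref{zariski}), using linear algebra and transcendence degrees. No theorem about quadratic forms is assumed.

The earlier proofs first establish a version of Karpenko and Merkurjev's theorem on essential dimension \cite{KM}, and that is where most of the work lies. Totaro does so by an induction on correspondences, which requires the Chow group of zero-cycles on a singular quadric and the first Witt index of a generic subform. A further argument with valuations then leads to the ruling. Scully found a more algebraic approach, valid for diagonal hypersurfaces of degree $p$ in characteristic $p$ \cite{Scully}. It also passes through an analog of the Karpenko-Merkurjev theorem \cite[Theorem 5.12]{Scully}, proved with the help of Hoffmann and Laghribi's norm field \cite{HL} and its birational invariance.

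Our starting point is that an anisotropic quasilinear form is the squaring map on a subspace of the field $k^{1/2}$, so that vectors can be multiplied. Over the function field of $X$, any two isotropic vectors have product zero, simply because $X$ is geometrically a double hyperplane. Given one nonzero isotropic vector $v$, we can therefore replace the quadratic equation $w^2=0$ by the linear equation $vw=0$. Hence the space of isotropic vectors is defined over any subfield over which $v$ is defined. A single count of transcendence degrees now yields both the lower bound on essential dimension and the ruling (Theorem \ref{main}). Totaro's extension of the Karpenko-Merkurjev theorem also covers non-quasilinear quadrics and maps to proper varieties other than quadrics. We neither use nor reprove that more general statement.

Several ingredients are borrowed. The multiplication goes back to Albert \cite{Albert} and underlies the norm field. The idea of expanding the generic point in a basis of isotropic vectors defined over a smaller field comes from Totaro's proof of \cite[Theorem 6.4]{Totaro}. Lemma \ref{descent} is a close relative of the known behavior of the norm degree over function fields \cite[Lemma 7.12]{Hoffmann}, \cite[Lemma 4.3]{Scully}, and of Deveney and Mordeson's results on intermediate fields with the same order of inseparability \cite{DM}. What we add is the linear equation $vw=0$, and the observation that it supplies Totaro's basis at the outset, so that no theorem on essential dimension has to be proved beforehand.

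The last section, which is not needed for quadrics, adapts the proof to degree $p$. This answers a question of Scully and solves the Zariski problem for quasilinear hypersurfaces of every prime degree (Theorem \ref{p}). The primes 2 and 3 were treated in \cite{Scully}, and we know of no earlier solution for $p\geq 5$.

\section{Notation}
\label{notation}

Until section \ref{prime}, $k$ is a field of characteristic 2, and a {\it quadric }always means an anisotropic quasilinear quadric over $k$. Thus a quadric $X\subset\P^n$, with $n\geq 1$, is defined by a form $q=a_0x_0^2+\cdots+a_nx_n^2$ with no nontrivial zero over $k$. All rational maps are defined over $k$. We call $X$ {\it ruled }if there is a variety $Z$ such that $X$ is birational to $Z\times\P^1$.

Let $k^{1/2}$ be the field of square roots of elements of $k$, and put $e_i=\sqrt{a_i}$. Then $q=(\sum x_ie_i)^2$, and anisotropy means that $e_0,\ldots,e_n$ are linearly independent over $k$. So we identify the vector space of $q$ with their span $V\subset k^{1/2}$, and write $X\subset\P(V)$. For a field $L$ containing $k$, put
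$$A_L=k^{1/2}\otimes_k L,\qquad V_L=V\otimes_k L\subset A_L.$$
The square of every element of the commutative $L$-algebra $A_L$ belongs to $L$, and $q(v)=v^2$ for $v\in V_L$. The {\it isotropic }vectors form an $L$-linear subspace
$$N_X(L)=\{v\in V_L: v^2=0\}.$$
We say that $X$ is {\it isotropic over }$L$ if $N_X(L)\neq 0$, that is, if $X$ has an $L$-point. If $X$ is isotropic over a rational function field $L(t)$, then it is isotropic over $L$: scale a nonzero isotropic vector so that its coordinates are polynomials with no common factor, and set $t=0$.

Write $k[t]=k[t_1,\ldots,t_n]$, and let
$$\ell=e_0+e_1t_1+\cdots+e_nt_n\in k^{1/2}[t].$$
The affine equation of $X$ is $f=\ell^2\in k[t]$. It is irreducible over $k$, because no nonzero scalar multiple of $\ell$ has all its coefficients in $k$. So $X$ is integral, and $k(X)$ is the fraction field of $k[t]/(f)$. The image of $\ell$ in $V_{k(X)}$ is the {\it generic vector }$x$. It is nonzero and isotropic, and the ratios of its coordinates generate $k(X)$ over $k$.

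The {\it first Witt index }and the {\it essential dimension }of $X$ are
$$i_1(X)=\dim_{k(X)}N_X(k(X)),\qquad \dimes(X)=\dim(X)-i_1(X)+1.$$
We have $1\leq i_1(X)\leq n$, since $x$ is isotropic and $e_0$ is not. A {\it subquadric }of $X$ is the quadric given by a subspace of $V$ of dimension at least 2. A subspace of $V_{k(X)}$ of codimension $i_1(X)-1$ has nonzero intersection with $N_X(k(X))$. Therefore:
\begin{equation}
\label{sub}
\text{every subquadric of $X$ of dimension $\dimes(X)$ is isotropic over $k(X)$.}
\end{equation}

\section{Multiplying isotropic vectors}

The whole argument rests on the following lemma. The vectors $v$ and $w$ in it may come from different quadrics.

\begin{lemma}
\label{product}
Let $L$ be an extension field of $k$, and let $v,w\in A_L$.

(1) If $v\neq 0$ and $vw=0$, then $w^2=0$.

(2) Suppose that $L=k(X)$ for a quadric $X$. If $v^2=w^2=0$, then $vw=0$.
\end{lemma}

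{\bf Proof. }In (1), $w^2$ is a scalar in $L$ which kills the nonzero vector $v$.

In (2), after multiplying $v$ and $w$ by a common denominator, we can assume that they lie in the subring
$$k^{1/2}\otimes_k k[t]/(f)=k^{1/2}[t]/(\ell^2)$$
of $A_L$. Since $\ell$ is prime in $k^{1/2}[t]$, every element of square zero in this ring is a multiple of $\ell$. So $vw$ is a multiple of $\ell^2=0$. \qed

\begin{lemma}
\label{descent}
Let $X\subset\P(V)$ be a quadric, let $K=k(X)$, and let $k\subset E\subset K$ be a subfield over which some quadric is isotropic. Then $N_X(K)$ has a basis consisting of vectors in $V_E$.
\end{lemma}

{\bf Proof. }By assumption, there is a nonzero $v\in A_E$ with $v^2=0$. By Lemma \ref{product}, $N_X(K)$ is the kernel of multiplication by $v$ from $V_K$ to $A_K$. This map is obtained by extension of scalars from an $E$-linear map $V_E\arrow A_E$, and kernels commute with field extensions. \qed

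The same equation shows that isotropy is transitive. The case we need, where $L$ is the function field of a quadric, is standard \cite[Proposition 22.16]{EKM}.

\begin{lemma}
\label{trans}
Let $Y$ and $Z$ be quadrics with $Z$ isotropic over $k(Y)$. If $Y$ is isotropic over an extension field $L$ of $k$, then so is $Z$.
\end{lemma}

{\bf Proof. }Write $Y\subset\P(U)$ and $Z\subset\P(W)$. Multiplication by $u\in U$ maps $W$ into the finite-dimensional subspace of $k^{1/2}$ spanned by $UW$. The entries of its matrix are linear forms in $u$ with coefficients in $k$. So the points of $\P(U)$ where this map is not injective form a closed subset, defined by minors. By Lemma \ref{product}(2), applied over $k(Y)$, this subset contains the generic point of $Y$. Hence it contains $Y$.

Thus, given a nonzero isotropic vector $u\in U_L$, there is a nonzero $w\in W_L$ with $uw=0$. By Lemma \ref{product}(1), $w$ is isotropic. \qed

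\section{Rational maps between quasilinear quadrics}

We now bound the dimension of a quadric which receives a rational map from $X$. When the bound is attained, the proof also identifies the function field of $X$.

\begin{theorem}
\label{main}
Let $X$ and $Y$ be quadrics with $Y$ isotropic over $k(X)$. Then $\dimes(X)\leq\dim(Y)$. If equality holds, then $X$ is birational to $Y\times\P^{i_1(X)-1}$.
\end{theorem}

{\bf Proof. }Write $X\subset \P(V)$, $K=k(X)$, and $r=i_1(X)$. Choose a $K$-point of $Y$, let $y$ be the underlying point of the scheme $Y$, and let $E\subset K$ be the residue field of $y$. Then $Y$ is isotropic over $E$. By Lemma \ref{descent}, $N_X(K)$ has a basis $w_1,\ldots,w_r$ in $V_E$. Expand the generic vector of $X$ as
$$x=c_1w_1+\cdots+c_rw_r,\qquad c_i\in K,$$
numbered so that $c_1\neq 0$. The ratios of the coordinates of $x/c_1$ generate $K$, and so
$$K=E(c_2/c_1,\ldots,c_r/c_1).$$
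Therefore
$$\dim(X)=\trdeg_k K\leq\trdeg_k E+r-1\leq\dim(Y)+r-1,$$
which is the first statement.

If $\dimes(X)=\dim(Y)$, then both inequalities are equalities. Equality in the first means that $c_2/c_1,\ldots,c_r/c_1$ are algebraically independent over $E$. Equality in the second means that $y$ is the generic point of $Y$, so that $E=k(Y)$. Hence $K$ is isomorphic over $k$ to the function field of $Y\times\P^{r-1}$. \qed

As a by-product we recover the quasilinear case of \cite[Theorem 5.2]{Totaro}, the analog of \cite[Theorem 4.1]{KM}.

\begin{corollary}
\label{ess}
Let $X$ and $Y$ be quadrics with $Y$ isotropic over $k(X)$. Then $\dimes(X)\leq\dimes(Y)$, with equality exactly when $X$ is isotropic over $k(Y)$.
\end{corollary}

{\bf Proof. }Choose a subquadric $Y'\subset Y$ of dimension $\dimes(Y)$. By (\ref{sub}) and Lemma \ref{trans}, $Y'$ is isotropic over $k(X)$. So Theorem \ref{main} gives the inequality. If $X$ is isotropic over $k(Y)$, we get equality by symmetry. Conversely, if equality holds, then $k(X)$ is purely transcendental over $k(Y')$ by Theorem \ref{main}. So $X$ is isotropic over $k(Y')$, and hence over $k(Y)$ by (\ref{sub}) and Lemma \ref{trans}. \qed

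\section{Ruledness and the quadratic Zariski problem}

Totaro's theorems now follow. The first statement combines \cite[Theorem 6.4]{Totaro} with its converse, the quasilinear case of \cite[Corollary 3.2]{Totaro}.

\begin{theorem}
\label{ruled}
Let $X$ be an anisotropic quasilinear quadric over $k$, and put $r=i_1(X)$. For every subquadric $Y\subset X$ of codimension $r-1$, we have $i_1(Y)=1$, and $X$ is birational to $Y\times\P^{r-1}$. Moreover, $X$ is ruled if and only if $r>1$.
\end{theorem}

{\bf Proof. }The quadric $Y$ has dimension $\dimes(X)$, and it is isotropic over $k(X)$ by (\ref{sub}). So $X$ is birational to $Y\times\P^{r-1}$ by Theorem \ref{main}. In particular, $X$ is ruled if $r>1$. Corollary \ref{ess} gives that $\dim(Y)=\dimes(X)\leq\dimes(Y)$, and so $i_1(Y)=1$.

Conversely, suppose that $X$ is ruled. Then $k(X)=F(t)$ for a subfield $F\supset k$ and an element $t$ transcendental over $F$. It follows that $X$ has a nonzero isotropic vector defined over $F$. This vector is not proportional to the generic vector, whose coordinate ratios generate $k(X)\neq F$. Hence $r>1$. \qed

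The second statement is \cite[Theorem 6.5]{Totaro}.

\begin{theorem}
\label{zariski}
Let $X$ and $Y$ be anisotropic quasilinear quadrics over $k$, each isotropic over the function field of the other. Let $X'\subset X$ be any subquadric of codimension $i_1(X)-1$. Then $X$ is birational to $X'\times\P^{i_1(X)-1}$, and $Y$ is birational to $X'\times\P^{i_1(Y)-1}$. In particular, $X$ and $Y$ are birational if they have the same dimension.
\end{theorem}

{\bf Proof. }By Corollary \ref{ess}, $\dim(X')=\dimes(X)=\dimes(Y)$. The quadric $X'$ is isotropic over $k(X)$ by (\ref{sub}), and hence over $k(Y)$ by Lemma \ref{trans}. Apply Theorem \ref{main} to the pairs $(X,X')$ and $(Y,X')$. \qed

\section{Quasilinear hypersurfaces in characteristic $p$}
\label{prime}

In this section $k$ has any characteristic $p>0$, and a {\it hypersurface }means a hypersurface $a_0x_0^p+\cdots+a_nx_n^p=0$ in $\P^n$, $n\geq 1$, with no $k$-point. Scully extended Theorem \ref{ruled} to this setting. The obstacle to extending Corollary \ref{ess} and Theorem \ref{zariski} was the transitivity of isotropy, which he proved for $p\leq 3$ and asked about in general \cite[Question 4.4]{Scully}. We show that it holds for every $p$.

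We use the notation of section \ref{notation}, with $p$th powers and $p$th roots in place of squares and square roots. The polynomial $f=\ell^p$ is again irreducible over $k$. Indeed, a proper factor would have the form $c\ell^j$ with $0<j<p$, and its coefficient of $t_1$ divided by its constant term would be $je_1/e_0$, which is not in $k$. The only extra step is part (3) below.

\begin{lemma}
\label{productp}
Let $X$ be a hypersurface, let $K=k(X)$, and let $v,w\in A_K$.

(1) If $v\neq 0$ and $vw=0$, then $w^p=0$.

(2) If $v^p=w^p=0$, then $v^{p-1}w=0$.

(3) If a hypersurface $Y\subset\P(U)$ is isotropic over $K$, then there is a vector $u\in U_K$ with $u^p=0$ and $u^{p-1}\neq 0$.
\end{lemma}

{\bf Proof. }In (1), the scalar $w^p\in K$ kills $v$. For the other parts, we clear denominators and work in the subring $k^{1/p}[t]/(\ell^p)$ of $A_K$. Its nilpotent elements are the multiples of $\ell$, which proves (2).

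For (3), represent a nonzero isotropic vector by a polynomial $g$ with coefficients in $U$. Then $g=\ell^jh$, where $0<j<p$ and $\ell$ does not divide $h$. The derivative
$$\frac{\partial g}{\partial t_1}=\ell^{j-1}\Big(je_1h+\ell\,\frac{\partial h}{\partial t_1}\Big)$$
still has coefficients in $U$, and it is divisible by $\ell$ exactly $j-1$ times. So differentiating $g$ a total of $j-1$ times gives a polynomial with coefficients in $U$ which is divisible by $\ell$ exactly once. Let $u$ be its class. \qed

\begin{theorem}
\label{p}
Let $X$, $Y$, $Z$ be hypersurfaces as above. If there are rational maps $X\dashrightarrow Y$ and $Y\dashrightarrow Z$, then there is a rational map $X\dashrightarrow Z$. Furthermore, Theorem \ref{main}, Corollary \ref{ess}, and Theorems \ref{ruled} and \ref{zariski} hold for these hypersurfaces, with linear sections in place of subquadrics.
\end{theorem}

{\bf Proof. }Let $K=k(X)$, and suppose that $Y\subset\P(U)$ is isotropic over $K$. Choose $u\in U_K$ as in Lemma \ref{productp}(3), scaled so that one of its coordinates is 1.

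Suppose that $Z\subset\P(W)$ is isotropic over $k(Y)$. Consider the points $[v]$ of $\P(U)$ such that multiplication by $v^{p-1}$ is not injective on $W$. As in Lemma \ref{trans}, they form a closed subset, the matrix entries now being forms of degree $p-1$. By Lemma \ref{productp}(2) over $k(Y)$, this subset contains the generic point of $Y$, and hence all of $Y$. So $u^{p-1}w=0$ for some nonzero $w\in W_K$. Since $u^{p-1}\neq 0$, Lemma \ref{productp}(1) shows that $w$ is isotropic. This proves the first statement.

In the proof of Theorem \ref{main}, take $[u]$ as the $K$-point of $Y$. Then $u$ is defined over the residue field $E$. By Lemma \ref{productp}(1) and (2), $N_X(K)$ is the kernel of multiplication by $u^{p-1}\in A_E$ on $V_K$, and so it has a basis in $V_E$. The rest of that proof is unchanged. The proofs of Corollary \ref{ess} and Theorems \ref{ruled} and \ref{zariski} use Lemma \ref{trans} only when $L$ is the function field of a quadric. So they apply word for word, using the first statement in place of that lemma. \qed

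\end{document}
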